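\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Maximal polarization on the real line at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $\alpha>0$ and every configuration $\Gamma\subset\R$ of density $1$, periodic or not,
$$\inf_{x\in\R}\sum_{\gamma\in\Gamma}e^{-\pi\alpha(x-\gamma)^2}\le\sum_{k\in\Z}e^{-\pi\alpha(k+1/2)^2}-c(\alpha)\,\Delta(\Gamma),$$
where $c(\alpha)>0$ and $\Delta(\Gamma)$ is the mean deviation of the gaps from $1$. The linear dependence on $\Delta$ is optimal. In particular, equispaced points are the only periodic maximizers for any number $n$ of points per period, which Faulhuber and Steinerberger had shown for $n\ge N(\alpha)$. The expected extension to all completely monotone functions of squared distance is true for $n\le4$ and false for every $n\ge5$. It does hold, for all $n$, for mixtures of Poisson kernels. This settles a conjecture on Riesz polarization on the circle.
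\end{abstract}

\subjclass[2020]{52C25, 41A55, 31C20}
\keywords{equispaced points, Gaussian, polarization, stability, variation diminishing}

\maketitle

\section{Introduction and main result}\label{sec:intro}
This paper is about the following problem: given $\alpha>0$, how should a configuration $\Gamma\subset\R$ of prescribed density be arranged so that the infimum of
$$p_\alpha(x)=\sum_{\gamma\in\Gamma}e^{-\pi\alpha(x-\gamma)^2},$$
its \emph{polarization}, is as large as possible? If $\Gamma$ is $1$-periodic with $n$ points per period, Poisson summation turns this into a problem about $n$ translates of
$$\theta_\alpha(x)=\sum_{k\in\Z}e^{-\pi\alpha k^2}e^{2\pi ikx},\qquad x\in\T=\R/\Z,$$
with $\alpha$ replaced by $1/\alpha$. Faulhuber and Steinerberger \cite{FS} proved that equispaced points are the only maximizers if $n\le2$ or if $n\ge N(\alpha)$ is large. They expected the same for all $n$ and $\alpha$. We prove this, drop the assumption of periodicity, and obtain a stability estimate of the optimal order.

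A \emph{configuration} is a locally finite multiset $\Gamma=\{\dots\le\gamma_j\le\gamma_{j+1}\le\dots\}$. It has density $1$ if $\#(\Gamma\cap[-R,R])/(2R)\to1$ as $R\to\infty$. Other densities reduce to this one by changing $\alpha$. We put
$$\Delta(\Gamma)=\limsup_{R\to\infty}\frac1{2R}\sum_{j:\ \gamma_j,\gamma_{j+1}\in[-R,R]}|\gamma_{j+1}-\gamma_j-1|,\qquad P_\alpha=\sum_{k\in\Z}e^{-\pi\alpha(k+1/2)^2}.$$
The number $P_\alpha$ is the polarization of $\Z$.

\begin{thm}[Main Result]
For every $\alpha>0$ there is $c(\alpha)>0$ such that every configuration $\Gamma\subset\R$ of density $1$ satisfies
$$\inf_{x\in\R}p_\alpha(x)\le P_\alpha-c(\alpha)\,\Delta(\Gamma).$$
In particular, for all $n\ge1$ and all $\alpha>0$, a $1$-periodic configuration with $n$ points per period has maximal polarization among such configurations if and only if it is equispaced.
\end{thm}

The first power of $\Delta$ cannot be lowered: for small $t>0$, the set $2\Z\cup(2\Z+1+t)$ has $\Delta=t$ and polarization at least $P_\alpha-\mathcal O(t)$. Some averaging in the definition of $\Delta$ is also needed, since adding finitely many points to $\Z$ does not change the polarization. We do not try to optimize $c(\alpha)$.

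The starting point is a statement on the circle which allows for weights. It is closely related to classical work on optimal quadrature, see \S\ref{sec:quad}.

\begin{proposition}\label{pro:weights}
Let $\alpha>0$, let $x_1,\dots,x_n\in\T$, and let $w_1,\dots,w_n\ge0$ have sum $n$. Put $f(x)=\sum_{j}w_j\theta_\alpha(x-x_j)$ and $f_*(x)=\sum_{j=1}^n\theta_\alpha(x-j/n)$. Then
$$\min f\le\min f_*\qquad\text{and}\qquad\int_\T\Phi(f)\,dx\ge\int_\T\Phi(f_*)\,dx$$
for every convex $\Phi:(0,\infty)\to\R$. Equality in the first inequality, or in the second for a strictly convex $\Phi$, holds only if the points are equispaced and all $w_j=1$.
\end{proposition}

There are two difficulties in getting from here to the Main Result:
\begin{enumerate}[(a)]
\item the estimate has to be uniform in $n$, so compactness is not available;
\item a configuration with nearly maximal polarization may contain clusters and holes, so that it need not be a small perturbation of $\Z$.
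\end{enumerate}
We deal with both by comparing $\Gamma$ with a randomly shifted lattice which is slightly sparser and has slightly heavier atoms.

It was suggested in \cite[\S2.2]{FS} that optimality for all Gaussians would imply optimality for all completely monotone functions of squared distance. However, the location of the minimum depends on $\alpha$, and this is a genuine obstruction. Call $g$ \emph{admissible} if it is completely monotone on $(0,\infty)$ and $\sum_{k\ge1}g(k^2)<\infty$. We set $g(0)=g(0+)\le\infty$ and
$$\mathcal P_g(\Gamma)=\inf_{x\in\R}\sum_{\gamma\in\Gamma}g\big((x-\gamma)^2\big).$$

\begin{theorem}\label{thm:universal}
The inequality $\mathcal P_g(\Gamma)\le\mathcal P_g(\frac1n\Z)$ holds for all admissible $g$ and all $1$-periodic $\Gamma$ with $n$ points per period if and only if $n\le4$. For each $n\ge5$ it fails for a positive combination of two Gaussians.
\end{theorem}

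For a smaller cone of potentials the obstruction disappears.

\begin{theorem}\label{thm:poisson}
Let $n\ge1$.
\begin{enumerate}[\rm(i)]
\item If $g(t)=\int_{(0,\infty)}(t+a^2)^{-1}d\omega(a)$ is admissible, where $\omega\ne0$ is a positive measure, then the equispaced configurations are the only maximizers of $\mathcal P_g$ among $1$-periodic configurations with $n$ points per period.
\item If $0<s<2$, then the regular $n$-gons are the only minimizers of $\max_{|z|=1}\sum_{j=1}^n|z-z_j|^s$ among points $z_1,\dots,z_n$ on the unit circle.
\end{enumerate}
\end{theorem}

Proposition \ref{pro:weights} is proved in \S\ref{sec:weights}, the Main Result in \S\ref{sec:main}, and Theorems \ref{thm:universal} and \ref{thm:poisson} in \S\ref{sec:mix}.

\section{Related results}

\subsection{Energy minimization}
Cohn and Kumar \cite{CK} proved that $\Z$ minimizes the energy for all completely monotone functions of squared distance. It was deduced in \cite{FS} that equispaced points minimize $\max p_\alpha$. For periodic configurations, the Gaussian energy inequality is the case $\Phi(t)=t^2$ of Proposition \ref{pro:weights}, and the inequality for the maximum is the case $\Phi(t)=(t-\max f)_+$. Energy is linear in the potential, so that it suffices to treat Gaussians. Theorem \ref{thm:universal} shows that there is no such reduction for polarization.

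\subsection{Polarization problems}
Hardin, Kendall and Saff \cite{HKS} proved the conjecture of Ambrus, Ball and Erd\'elyi \cite{ABE} that equispaced points on the circle are optimal for all non-increasing convex functions of the geodesic distance. The function $\theta_\alpha$ is not of this type. Their theorem gives the optimality in Theorem \ref{thm:poisson}(ii) for $0<s\le1$. This problem goes back to Stolarsky \cite{Sto}. The range $1<s<2$, that is, Riesz exponents between $-2$ and $-1$, is stated as a conjecture by Bilyk, Kryvonos, Matzke and Saff \cite{BKMS}. Our proof averages over a measure which is the planar case of the one used by Mart\'inez and Ortega-Moreno \cite{MO} for the inverse square kernel.

The case $n=3$ of Theorem \ref{thm:universal} also follows from Borodachov's theorem on the simplex \cite{Bor}. The case $n=4$ should be compared with the optimality of the cross-polytope among centered codes, due to Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova \cite{BDHSS}. In the plane, B\'etermin, Faulhuber and Steinerberger \cite{BFS} showed that the hexagonal lattice is optimal among lattices for every Gaussian. Bachoc, Moustrou, Vallentin and Zimmermann \cite{BMVZ} call this property universal optimality for polarization. By the Main Result, $\Z$ has it among all configurations.

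\subsection{Optimal quadrature}\label{sec:quad}
The optimality of the rectangle rule on classes of periodic functions has a long history, see Motornyi \cite{Mot} and Zhensykbaev \cite{Zhe}. Nguyen Thi Thieu Hoa \cite{Ngu} proved it for convolution classes with variation diminishing kernels, of which $\theta_\alpha$ is an example. Babenko \cite{Bab87} proved it for rearrangement invariant sets of derivatives; see \cite{Bab14} for further references. The proof of Proposition \ref{pro:weights} uses the methods of this theory, notably the comparison of an extremal function with its own translate (see also \cite{Pin}). Its inequalities may well be implicit there, and we claim no novelty for the method of \S\ref{sec:weights}. We are not aware of an earlier stability estimate that is uniform in $n$. The perturbative estimate in \cite{FS}, which is the model for \S\ref{sec:linear}, has constants depending on $n$.

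\section{Notation and remarks}

\subsection{Theta functions}
Let $\phi_\alpha(x)=e^{-\pi\alpha x^2}$. For $\ell>0$, the Poisson Summation Formula gives
\begin{equation}\label{eq:poisson}
\sum_{k\in\Z}\phi_\alpha(x+k\ell)=\frac1{\ell\sqrt\alpha}\,\theta_{1/(\alpha\ell^2)}\Big(\frac x\ell\Big).
\end{equation}
The Fourier series shows that $f_*(x)=n\theta_{n^2\alpha}(nx)$, that $\theta_\alpha*\theta_\beta=\theta_{\alpha+\beta}$, and that convolution with $\theta_\alpha$ maps distributions on $\T$ injectively to real analytic functions. With $q=e^{-\pi\alpha}$ we have Jacobi's product formulas \cite[Chap.~21]{WW}
\begin{align}
\theta_\alpha(x)&=\prod_{l\ge1}(1-q^{2l})(1+2q^{2l-1}\cos2\pi x+q^{4l-2}),\label{eq:prod3}\\
\Theta(x)&:=\sum_{j\in\Z}\phi_\alpha(j+\tfrac12)e^{2\pi i(j+1/2)x}\notag\\
&\phantom{:}=2q^{1/4}\cos(\pi x)\prod_{l\ge1}(1-q^{2l})(1+2q^{2l}\cos2\pi x+q^{4l}).\label{eq:prod2}
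\end{align}
The factors in \eqref{eq:prod3} are positive, increasing and affine in $\cos2\pi x$. Hence $\theta_\alpha(x)$ is a strictly increasing convex function of $\cos2\pi x$. In particular, Gaussian sums over equispaced points are minimal exactly at the midpoints. We also read off from \eqref{eq:prod3} that $\theta_\alpha(1/2)<1$ and $\partial_\alpha\theta_\alpha(1/2)>0$.

\subsection{Counting zeros}
The next two lemmas are classical. They go back to Laguerre and Sturm, see \cite{MSW,Ang}. We include the proofs.

\begin{lemma}\label{lem:laguerre}
Let $\sigma$ be a compactly supported signed measure on $\R$ and let $Q$ be a real polynomial with only real roots. If $\phi_\alpha*(Q\sigma)$ has no real zero, then $\phi_\alpha*\sigma$ has at most $\deg Q$ real zeros.
\end{lemma}

\begin{proof}
We have $(\phi_\alpha*\sigma)(x)=\phi_\alpha(x)\int e^{2\pi\alpha xy}\phi_\alpha(y)\,d\sigma(y)$. Applying the operator $e^{2\pi\alpha cx}\frac d{dx}e^{-2\pi\alpha cx}$ to the integral multiplies $\sigma$ by $2\pi\alpha(y-c)$. By Rolle's theorem, it lowers the number of zeros by at most one. We do this for each root $c$ of $Q$.
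\end{proof}

Consequently, if $\sigma\ne0$ and $\R$ splits into $r+1$ intervals on each of which $\sigma\ge0$ or $\sigma\le0$, then $\phi_\alpha*\sigma$ has at most $r$ zeros. Indeed, $Q\sigma\ge0$ for some real-rooted $Q\neq0$ of degree at most $r$. If it happens that $Q\sigma=0$, then $\sigma$ consists of at most $r$ atoms, and we take instead a $Q$ whose roots are all but one of them.

For a signed measure $\sigma$ on $\T$ and $k\ge1$, we write $S(\sigma)\le2k$ if $\T$ splits into at most $2k$ arcs, single points allowed, on each of which $\sigma\ge0$ or $\sigma\le0$. Functions are regarded as densities. We have $S(\sigma)\le2k$ if the positive or the negative part of $\sigma$ is supported on at most $k$ points. This is the case if $\sigma$ is supported on at most $2k+1$ points.

\begin{lemma}\label{lem:zeros}
If $\sigma\ne0$ and $S(\sigma)\le2k$, then $\theta_\alpha*\sigma$ has at most $2k$ zeros on $\T$, counted with multiplicity.
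\end{lemma}

\begin{proof}
Let $F_\beta=\theta_\beta*\sigma$ have $2l$ sign changes on $\T$. Lift $\sigma$ periodically to $\R$, restrict it to $[0,N)$ and convolve with $\beta^{-1/2}\phi_{1/\beta}$. The result has at most $2kN$ zeros. By \eqref{eq:poisson} it is as close to $F_\beta$ as we like on $[C,N-C]$, if $C$ is large independently of $N$. So it has at least $2lN-\mathcal O(1)$ zeros, and $l\le k$ for every $\beta>0$.

Now let $x_0$ be a zero of $F_\alpha$ of order $r$. Since $4\pi\partial_\beta F_\beta=F_\beta''$, Taylor's formula gives
$$\lim_{t\to0}t^{-r}F_{\alpha-2\pi t^2}(x_0+ty)=\frac{F_\alpha^{(r)}(x_0)}{r!}\,e^{-\frac12\partial_y^2}y^r.$$
The Hermite polynomial $e^{-\frac12\partial_y^2}y^r$ has $r$ simple real roots. Hence $F_{\alpha-2\pi t^2}$ has at least $r$ sign changes near $x_0$ for small $t$. Summing over the zeros gives the claim.
\end{proof}

\section{Proof of Proposition \ref{pro:weights}}\label{sec:weights}
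We may assume $n\ge2$. We write $\theta=\theta_\alpha$ and $\mu=\sum_jw_j\delta_{x_j}$, so that $f=\theta*\mu$. The argument has two ingredients:
\begin{enumerate}[(1)]
\item an extremal $\mu$ comes with a function that has $n$ global minima, and such a function meets its translates often;
\item shifting $\mu$ by its smallest gap makes two atoms collide, so that $f$ cannot meet this translate often enough.
\end{enumerate}

\begin{lemma}\label{lem:shift}
Let $v$ be real analytic on $\T$ and attain its minimum at $n$ points whose gaps are all at least $\tau>0$. If $v(\cdot+\tau)-v=\theta*\sigma$ with $S(\sigma)\le2n-2$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Suppose $\sigma\ne0$. Then $v$ is not constant and has finitely many minima. Let $y_1,\dots,y_n$ be the given ones. For $t<\tau$ close to $\tau$, the function $v(\cdot+t)-v$ is positive at each $y_j$ and negative at each $y_j-t$. These points alternate, so it has at least $2n$ zeros. By Hurwitz's theorem, $v(\cdot+\tau)-v$ has at least $2n$ zeros with multiplicity. This contradicts Lemma \ref{lem:zeros}.
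\end{proof}

\subsection{The inequalities}
Let $\Phi$ be strictly convex with right derivative $\Phi'$. By compactness, some $\mu$ minimizes $\int\Phi(\theta*\mu)$ among positive measures of mass $n$ supported on at most $n$ points. We show that every such $\mu$ is equispaced with equal weights.

Let $X=\supp\mu$ and $v=\theta*\Phi'(f)$. The function $f$ is analytic and not constant, so $\Phi$ is differentiable at $f(x)$ for almost every $x$ and we may differentiate under the integral. Moving an atom shows that $v'=0$ on $X$. Moving mass between atoms shows that $v$ has a constant value $\lambda$ on $X$. If $\#X<n$, we may move mass to any point, and so $v\ge\lambda$ on $\T$. This is impossible, since
$$n\lambda-n\int v=\int\Phi'(f)(f-n)=\int\big(\Phi'(f)-\Phi'(n)\big)(f-n)>0.$$
Hence $\#X=n$, and $v\not\equiv\lambda$.

As $v-\lambda$ has zeros, $\Phi'(f)-\lambda$ takes both signs. So it has almost everywhere the sign of $f-c=\theta*(\mu-c\,dx)$ for some $c>0$. Two applications of Lemma \ref{lem:zeros} show that $f-c$, and then $v-\lambda$, has at most $2n$ zeros. Thus the zeros of $v-\lambda$ are exactly the $n$ double zeros on $X$, and one of $\pm v$ attains its minimum at all points of $X$.

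Let $\tau$ be the smallest gap of $X$ and suppose that $\mu$ is not invariant under the shift by $\tau$. The set $X\cup(X-\tau)$ has at most $2n-1$ points, so $f(\cdot+\tau)-f$ has at most $2n-2$ zeros. The function $\sigma=\Phi'(f(\cdot+\tau))-\Phi'(f)$ has the same sign. Hence $\sigma\ne0$ and $S(\sigma)\le2n-2$, contrary to Lemma \ref{lem:shift}. So $\mu$ is invariant under the shift by its smallest gap, and all gaps and all weights are equal.

For a general convex $\Phi$ we use $\Phi(t)+\eta t^2$ and let $\eta\to0$. The choice $\Phi(t)=(\min f-t)_+$ then gives $f_*\ge\min f$.

\subsection{The dual configuration}
The next lemma is a Gauss quadrature formula in the sense of \cite{KS}. It will be used again in \S\ref{sec:main}.

\begin{lemma}\label{lem:dual}
For every set $X\subset\T$ of $n$ points there is a positive measure $\nu$, supported on exactly $n$ points, such that $X$ is the set of global minima of $\theta*\nu$.
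\end{lemma}

\begin{proof}
Let $W$ be the space of functions $h=\theta*T$ with $T=\sum_{x\in X}(a_x\delta_x+b_x\delta_x')$ and $a_x,b_x\in\R$. We claim that $h-1$ has at most $2n$ zeros with multiplicity. Replacing each $\delta_x'$ by a difference quotient with a small step gives a measure $\widetilde T$ with at most $n$ positive atoms. So $\theta_{\alpha/2}*\widetilde T-1$ has at most $2n$ zeros. In the limit, $u=\theta_{\alpha/2}*T-1$ has at most $2n$ sign changes, and $u\not\equiv0$ because $T\ne dx$. The claim follows from Lemma \ref{lem:zeros}, as $h-1=\theta_{\alpha/2}*u$.

The space $W$ has finite dimension and contains positive functions. So some $h\in W$ minimizes $\int h=\|h\|_{L^1}$ subject to $h\ge1$. By the claim, $Y=\{h=1\}$ has at most $n$ points. If $\psi\in W$ is positive on $Y$, then $h+t\psi\ge1$ for small $t>0$, whence $\int\psi\ge0$. By approximation this also holds if $\psi\ge0$ on $Y$. Farkas' lemma gives a measure $\nu\ge0$ on $Y$ with $\int\psi\,d\nu=\int\psi\,dx$ for all $\psi\in W$.

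This means that $v=\theta*\nu$ satisfies $v=1$ and $v'=0$ on $X$. By Lemma \ref{lem:zeros}, $v-1$ has at most $2\,\#\supp\nu\le2n$ zeros. Hence $\nu$ has $n$ atoms, and the zeros of $v-1$ are exactly the double zeros on $X$. Finally $\int v=\int h\,d\nu=\int h>1$, so $v\ge1$.
\end{proof}

\subsection{The case of equality}
Suppose that $\min f=\min f_*=m$. Choose a set $X\supset\supp\mu$ of $n$ points. Let $\nu$ be as in Lemma \ref{lem:dual}, normalized to mass $n$, and put $v=\theta*\nu$ and $Y=\supp\nu$. The inequality just proved, applied to $\nu$, gives
$$nm\le\int f\,d\nu=\int v\,d\mu=n\min v\le nm.$$
So $f$ is minimal at all points of $Y$. Let $\tau$ be the smallest among the gaps of $X$ and of $Y$. If $\tau$ is a gap of $Y$, then $v$ is $\tau$-periodic by Lemma \ref{lem:shift}, and so is its set of minima $X$. Thus $\tau$ is a gap of $X$ in any case. Now Lemma \ref{lem:shift}, applied to $f$, shows that $\mu$ is $\tau$-periodic. The gaps of $\supp\mu$ are then at most $\tau$. Hence $\supp\mu=X$, and all gaps and all weights are equal. \qed

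\section{Proof of the Main Result}\label{sec:main}
Until \S\ref{sec:aperiodic} we consider a configuration $X=\{x_j\}_{j\in\Z}$ with $x_j\le x_{j+1}$ and $x_{j+n}=x_j+n$. For $n$-periodic objects, all sums, integrals, cardinalities and norms are taken over one period unless a range is indicated. We write
$$\mu=\sum_{j\in\Z}\delta_{x_j},\qquad g_j=x_{j+1}-x_j=1+d_j,\qquad\|d\|=\sum|d_j|,$$
and, with $\phi=\phi_\alpha$ and $P=P_\alpha$,
$$p=\phi*\mu,\qquad m=\min p=(1-\varepsilon)P.$$
By \eqref{eq:poisson}, the results of \S\ref{sec:weights} apply to $n$-periodic measures. In particular $\varepsilon\ge0$. Our goal is
\begin{equation}\label{eq:goal}
\|d\|\lesssim n\varepsilon.
\end{equation}
Here and below, constants are independent of $n$ and $X$. They are determined by quantities that are continuous in $\alpha$, and we choose them uniformly for $\alpha$ in a compact subinterval of $(0,\infty)$. We may assume that $n\ge2$ and, by continuity, that all $g_j>0$. The steps are as follows.
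\begin{enumerate}
\item \S\ref{sec:cheap} shows that only $\mathcal O(n\varepsilon)$ atoms can be removed at a small cost in mass.
\item \S\ref{sec:compare} counts the crossings of $p$ with the potential of a shifted lattice. Points where $p$ is almost minimal force crossings, and long gaps destroy them.
\item \S\ref{sec:almost} uses the dual configuration to find many almost minimal points.
\item \S\ref{sec:linear} bounds $\|d\|$ in terms of $n\varepsilon$ and the long gaps, and \S\ref{sec:final} combines the estimates.
\end{enumerate}

\section*{Part 1 of the proof}
\subsection{Removing atoms}\label{sec:cheap}
Let $\sigma\ge0$ be $n$-periodic, consisting of $k$ atoms of total mass $\|\sigma\|$ per period. Proposition \ref{pro:weights} and \eqref{eq:poisson} give
\begin{equation}\label{eq:mass}
\min\phi*\sigma\le\frac{\|\sigma\|}n\,\Pi\Big(\frac kn\Big),\qquad\Pi(t)=\alpha^{-1/2}\theta_{t^2/\alpha}(1/2).
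\end{equation}
Since $\Pi(1)=P$ and $\Pi'>0$, there is $\kappa>0$ with $\Pi(1-t)\le(1-2\kappa t)P$ for $0\le t\le1/2$.

We also need an elementary inequality. Let $F>0$ and $(\log F)''\ge-2M$ on $[a,b]$, and let $z=ta+(1-t)b$ with $0\le t\le1$. The function $F(y)e^{-M(y-a)(b-y)}$ is log-convex, hence convex, and so
\begin{equation}\label{eq:dominate}
F(z)\le e^{M(z-a)(b-z)}\big(tF(a)+(1-t)F(b)\big).
\end{equation}
Call an atom of weight $w$ with adjacent gaps $g_-,g_+$ \emph{cheap} if $w(e^{\pi\alpha g_-g_+}-1)\le\kappa$.

\begin{lemma}\label{lem:cheap}
Let $\sigma\ge0$ be $n$-periodic and consist of $n$ atoms per period. If $\|\sigma\|\le n$ and $\phi*\sigma\ge(1-\varepsilon)P$, then at most $3n\varepsilon/\kappa$ atoms are cheap.
\end{lemma}

\begin{proof}
Select periodically at least a third of the cheap atoms, no two of them adjacent. Let their number be $tn$, so that $t\le1/2$. By \eqref{eq:dominate} with $F(y)=\phi(x-y)$ and $M=\pi\alpha$, we can distribute each of them to its two neighbors without decreasing the potential at any $x$, adding mass at most $\kappa$. Then \eqref{eq:mass} gives $1-\varepsilon\le(1+\kappa t)(1-2\kappa t)\le1-\kappa t$.
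\end{proof}

\subsection{Comparison with a shifted lattice}\label{sec:compare}
For a locally finite $n$-periodic set $A$, let $H_A(t)$ be the measure of $\{s\in[0,n):A\cap[s,s+t]\ne\emptyset\}$. Deleting one point per period lowers $H_A(t)$ by at most $t$. If $A\ne\emptyset$, then
\begin{equation}\label{eq:H}
H_A(t)=\sum_{\text{gaps }g\text{ of }A}\min(g,t)=n-\sum_{\text{gaps }g\text{ of }A}(g-t)_+.
\end{equation}
Put $u_\ell(x)=\sum_{k\in\Z}\phi(x+(k+\frac12)\ell)$. This function is even, $\ell$-periodic and strictly increasing on $[0,\ell/2]$.

\begin{lemma}\label{lem:compare}
Let $A,B$ be locally finite $n$-periodic sets and let $\sigma\ge0$ be an $n$-periodic measure with support $A$. Let $0<2r<\ell$ and $w>0$, and assume
$$\phi*\sigma>wu_\ell(0)\ \text{ on }\R,\qquad\phi*\sigma<wu_\ell(r)\ \text{ on }B.$$
\begin{enumerate}[\rm(a)]
\item We have $H_B(\ell-2r)\le H_A(\ell)$.
\item Assume also that all atoms of $\sigma$ have weight $1$, that $1\le\ell\le2$, and that $w\ge w_0>1$. Let $0<\rho\le1$, and let $N$ be the number of points of $A$ with left gap at least $2\rho$ and right gap at least $\ell+\rho$. Then
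$$H_B(\ell-2r)\le H_A(\ell)-\zeta N,$$
where $\zeta>0$ depends only on $\rho$, $w_0$ and $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $s\in[0,\ell)$ be such that no point $\lambda_k=s+k\ell$ lies in $A$. This excludes countably many $s$. Let $\omega=\sigma-w\sum_{k\in\Z}\delta_{\lambda_k}$, and let $\omega_K$ be its restriction to $[\lambda_0,\lambda_K]$. We call $[\lambda_k,\lambda_{k+1}]$, $0\le k<K$, the \emph{cells}. Let $N_A(s)$ be the number of cells which meet $A$. Let $N_B(s)$ be the number of intervals $J_k=\lambda_k+\ell/2+[r,\ell-r]$, $0\le k<K$, which meet $B$.

The function $\phi*\omega$ is positive at all points $\lambda_k+\ell/2$ and negative on all sets $B\cap J_k$, with a margin independent of $s$ and $k$. The same signs occur for $\phi*\omega_K$, except within a bounded distance of $\lambda_0$ and $\lambda_K$. So $\phi*\omega_K$ has at least $2N_B(s)-\mathcal O(1)$ zeros. In this proof, $\mathcal O(1)$ means bounded in $s$ and $K$.

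Let $Q(y)$ be the product of $(y-a')(y-a'')$ over the cells which meet $A$, where $a'\le a''$ are the first and the last point of $A$ in the cell. Then $Q\le0$ on $A\cap[\lambda_0,\lambda_K]$ and $Q(\lambda_k)>0$. Hence $\phi*(Q\omega_K)<0$, and Lemma \ref{lem:laguerre} gives $N_B(s)\le N_A(s)+\mathcal O(1)$. We integrate in $s$ and let $K\to\infty$. The claim follows from
$$\int_0^\ell N_A\,ds=\frac{K\ell}nH_A(\ell)+\mathcal O(1),\qquad\int_0^\ell N_B\,ds=\frac{K\ell}nH_B(\ell-2r)+\mathcal O(1).$$

(b) Put $M=\pi\alpha+2\rho^{-2}+4$ and choose $0<\zeta\le\rho$ with $e^{2M\zeta}<w_0$. Call a cell \emph{special} if its left endpoint lies in $(z-\zeta,z)$ for a point $z\in A$ of the kind counted by $N$. Such a cell contains $z$, and all other points of $A$ are at distance more than $\rho$ from it. In particular, no two special cells share an endpoint.

We now omit from $Q$ the factors of the special cells. On a special cell $[\lambda_k,\lambda_{k+1}]$ we then have $Q>0$. As each cell contains at most two roots, we also have there
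$$-(\log Q)''(y)=\sum_{\text{roots }c}\frac1{(y-c)^2}\le4\Big(\rho^{-2}+\sum_{i\ge1}i^{-2}\Big)\le4\rho^{-2}+8.$$
For any $x\in\R$ we can therefore apply \eqref{eq:dominate} to $F(y)=Q(y)\phi(x-y)$, and get
$$F(z)\le e^{2M\zeta}\big(F(\lambda_k)+F(\lambda_{k+1})\big)<w\big(F(\lambda_k)+F(\lambda_{k+1})\big).$$
So the three atoms of a special cell together make a negative contribution to $\phi*(Q\omega_K)$. The other atoms have the same signs as in (a), and $\phi*(Q\omega_K)<0$ still holds. If there are $N'(s)$ special cells, we obtain $N_B(s)\le N_A(s)-N'(s)+\mathcal O(1)$. The intervals $(z-\zeta,z)$ are disjoint, so $\int_0^\ell N'\,ds=K\ell\zeta N/n+\mathcal O(1)$, and we conclude as before.
\end{proof}

\subsection{Many points are almost minimal}\label{sec:almost}

\begin{lemma}\label{lem:almost}
There are constants $L,\rho_0,C>0$ such that, if $\varepsilon\le1/2$, then
\begin{equation}\label{eq:exceptional}
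\sum(g_j-L)_++\#\{j:g_j<\rho_0\}\le Cn\varepsilon.
\end{equation}
Moreover, for each $0<\eta\le1$ there is a locally finite $n$-periodic set $Y_\eta$ on which $p\le(1+\eta)m$ and such that
\begin{equation}\label{eq:almost}
H_{Y_\eta}(t)\ge H_X(t)-Cn\varepsilon/\eta,\qquad0<t\le2.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h>0$ with $e^{\pi\alpha h^2}\le1+\kappa$. An atom $x_j$ of $\mu$ which is not cheap has $g_{j-1}g_j>h^2$. So an interval of length $h$ contains at most two such atoms. If $L$ is large, their total potential is therefore at most $P/4$ on the set of points at distance at least $L/2$ from $X$. This set has measure $\sum(g_j-L)_+$. Since $p\ge P/2$, the cheap atoms have potential at least $P/4$ on it. Integrating over a period and using Lemma \ref{lem:cheap}, we find $\sum(g_j-L)_+\lesssim n\varepsilon$. If $g_j<\rho_0:=h^2/(L+1)$, then $x_j$ is cheap or $g_{j-1}>L+1$. This proves \eqref{eq:exceptional}.

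By Lemma \ref{lem:dual} there is an $n$-periodic $\nu\ge0$, whose support $Y$ has $n$ points per period, such that $\phi*\nu\ge m$ with equality on $X$. We have
$$m\|\nu\|\le\int p\,d\nu=\int\phi*\nu\,d\mu=mn,$$
while \eqref{eq:mass} gives $\|\nu\|\ge(1-\varepsilon)n$. Hence
\begin{equation}\label{eq:nu}
\|\nu\|\le n\qquad\text{and}\qquad\int(p-m)\,d\nu\le mn\varepsilon.
\end{equation}
Apply Lemma \ref{lem:compare}(a) with $\sigma=\nu$, $B=X$ and any $w$ with $wu_\ell(0)<m<wu_\ell(r)$. Letting $r\to0$ gives $H_X(\ell)\le H_Y(\ell)$ for all $\ell>0$.

Taking $\ell=L$, we see from \eqref{eq:H} and \eqref{eq:exceptional} that only $\mathcal O(n\varepsilon)$ gaps of $Y$ exceed $L+1$. By Lemma \ref{lem:cheap}, only $\mathcal O(n\varepsilon)$ atoms of $\nu$ are cheap. So all but $\mathcal O(n\varepsilon)$ atoms of $\nu$ have weight at least $\kappa e^{-\pi\alpha(L+1)^2}$. Let $Y_\eta=\{y\in Y:p(y)\le(1+\eta)m\}$. By \eqref{eq:nu}, $\nu(Y\setminus Y_\eta)\le n\varepsilon/\eta$, and thus $\#(Y\setminus Y_\eta)\lesssim n\varepsilon/\eta$. Together with $H_Y\ge H_X$, this gives \eqref{eq:almost}.
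\end{proof}

\section*{Part 2 of the proof}
\subsection{Linearization}\label{sec:linear}
The next lemma makes no smallness assumption on the $d_j$.

\begin{lemma}\label{lem:linear}
There is a constant $0<\tau_0\le1/4$ such that $\|d\|\lesssim n\varepsilon+\sum(d_j-\tau_0)_+$.
\end{lemma}

\begin{proof}
\emph{An identity.} For $t\ge0$ let $G(t)=\sum_{l\ge0}\phi(t+l)$ and $b=-G'$. Then $0<b(t)\lesssim e^{-t}$ and $P=2G(1/2)$. Let $z_k=(x_k+x_{k+1})/2$. From $\phi(t)=G(t)-G(t+1)$ we get
$$\sum_{j>k}\phi(x_j-z_k)=G(g_k/2)+\sum_{j>k}\big[G(x_{j+1}-z_k)-G(x_j+1-z_k)\big],$$
and there is a symmetric formula for the points to the left of $z_k$. The mean value theorem yields
\begin{equation}\label{eq:identity}
\sum_{j\in\Z}b(t_{kj})\,d_j=P-p(z_k)\le\varepsilon P.
\end{equation}
Here $t_{kj}$ is at least the distance from $z_k$ to $[x_j,x_{j+1}]$. It differs from $|j-k|+1/2$ by at most the sum of $|d_i|$ over $\min(j,k)\le i\le\max(j,k)$.

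\emph{The linear part.} Let $a_j=b(|j|+1/2)$ and $\widehat a(\xi)=\sum_{j\in\Z}a_je^{2\pi ij\xi}$. We have $a_j-a_{j+1}=-\phi'(j+1/2)$ for all $j\in\Z$. So $a_j$ decreases in $|j|$, and
$$2\sin(\pi\xi)\,\widehat a(\xi)=-\alpha\,\Theta'(\xi).$$
By \eqref{eq:prod2}, $\Theta'<0$ on $(0,1/2]$. Since $\widehat a$ is even and $\widehat a(0)>0$, it has no zeros. By Wiener's lemma, $a$ has a convolution inverse in $\ell^1(\Z)$, of norm at most $C_0$, say. The sequence $d$ has mean zero, and so has $a*d$. Thus
\begin{equation}\label{eq:wiener}
\|d\|\le C_0\|a*d\|=2C_0\sum\big((a*d)_k\big)_+.
\end{equation}

\emph{Good indices.} Call $k$ \emph{good} if $|d_j|\le\tau_1$ whenever $|j-k|\le R$. We claim that the constants $R\in\mathbb N$ and $0<\tau_1\le1/2$ can be chosen so that
$$\sum_{k\in\Z\text{ good}}|b(t_{kj})-a_{k-j}|\le\frac1{4C_0}\qquad\text{for every }j.$$
Indeed, the points $z_k$ with $k$ good are at least $1/2$ apart. Those with $|k-j|>R$ have distance at least $R/2$ from $[x_j,x_{j+1}]$, so they contribute $\mathcal O(e^{-R/2})$. Once $R$ is fixed, the remaining terms are small for small $\tau_1$, by the continuity of $b$. This proves the claim. By \eqref{eq:identity} and periodicity,
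\begin{equation}\label{eq:good}
\sum_{1\le k\le n,\ k\text{ good}}\big((a*d)_k\big)_+\le n\varepsilon P+\frac{\|d\|}{4C_0}.
\end{equation}

\emph{The other indices.} Choose $\tau_0>0$ with $\tau_0\,\widehat a(0)\le\tau_1a_R/2$, so that $\tau_0\le\tau_1/2$. Put $e_j=(d_j-\tau_0)_+$ and $e_j'=(-d_j)_+$. Then $d_j\le\tau_0+e_j-e_j'$, and so
$$(a*d)_k\le\tau_1a_R/2+(a*e)_k-(a*e')_k.$$
If $k$ is not good, one of $(a*e)_k$ and $(a*e')_k$ is at least $\tau_1a_R/2$. In either case $(a*d)_k\le2(a*e)_k$. With \eqref{eq:wiener} and \eqref{eq:good} we arrive at
$$\|d\|\le2C_0Pn\varepsilon+\tfrac12\|d\|+4C_0\,\widehat a(0)\sum e_j,$$
which proves the lemma.
\end{proof}

\subsection{The final estimates}\label{sec:final}
Put $\ell=1+\tau_0/2$ and $\rho=\min(\rho_0,\tau_0)/2$. Since $\ell>1$, we have $u_\ell(0)<P$, and we fix $w_0>1$ with $w_0^2u_\ell(0)\le P$. This determines the constant $\zeta$ of Lemma \ref{lem:compare}(b). Let $0<r\le\tau_0/8$, to be fixed below. Choose $0<\eta\le1/2$, depending on $r$, such that
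$$(1+\eta)u_\ell(0)<(1-\eta)u_\ell(r)\qquad\text{and}\qquad(1-\eta)^2w_0\ge1.$$

Assume first that $\varepsilon\le\eta$. Then $w=(1-\eta)m/u_\ell(0)$ is at least $w_0$, and Lemma \ref{lem:compare}(b) applies to $\sigma=\mu$ and $B=Y_\eta$. By \eqref{eq:almost},
$$\zeta N\le H_X(\ell)-H_X(\ell-2r)+\frac{Cn\varepsilon}\eta\le\frac{8r}{\tau_0}\|d\|+\frac{Cn\varepsilon}\eta.$$
For the second inequality, note that only the gaps with $d_j>\tau_0/4$ contribute to the difference, and each contributes at most $2r$.

Every point $x_j$ with $d_j>\tau_0$ and $g_{j-1}\ge\rho_0$ is counted by $N$. So \eqref{eq:exceptional} gives
$$\sum(d_j-\tau_0)_+\le L\,\#\{j:d_j>\tau_0\}+\sum(g_j-L)_+\lesssim N+n\varepsilon.$$
By Lemma \ref{lem:linear},
$$\|d\|\le C_1\big(r\|d\|+n\varepsilon/\eta\big),$$
where $C_1$ does not depend on $r$. We now fix $r=\min(\tau_0/8,1/(2C_1))$, which also fixes $\eta$, and obtain \eqref{eq:goal}. If $\varepsilon>\eta$, then \eqref{eq:goal} follows from $\|d\|\le2n$.

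We have shown that all $n$-periodic configurations of density $1$ satisfy
\begin{equation}\label{eq:periodic}
\min p_\alpha\le P_\alpha-\frac cn\sum_{j=1}^n|g_j-1|,
\end{equation}
with $c>0$ independent of $n$ and locally uniform in $\alpha$.

\subsection{Arbitrary configurations}\label{sec:aperiodic}
Let $\Gamma$ have density $1$, let $m=\inf p_\alpha$, and let $R\to\infty$. On $|x|\le R-\sqrt R$, the points of $\Gamma$ outside $[-R,R]$ contribute $o(1)$ to $p_\alpha$, uniformly in $x$. To $\Gamma\cap[-R,R]$ we add a grid of fixed mesh in the two intervals $R-\sqrt R\le|x|\le R$, so fine that its potential is at least $m$ on them. We repeat the result with period $2R$. The new configuration has $n=2R+o(R)$ points per period and polarization at least $m-o(1)$.

Inserting a point into a gap lowers $\sum|g_j-1|$ by at most $1$, and we have inserted $\mathcal O(\sqrt R)$ points. Dilation by $n/(2R)$ changes this sum by at most $|n-2R|$ and replaces $\alpha$ by $\alpha_R=\alpha(2R/n)^2\to\alpha$. Hence \eqref{eq:periodic} gives
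$$m\le P_{\alpha_R}-\frac cn\sum_{j:\ \gamma_j,\gamma_{j+1}\in[-R,R]}|\gamma_{j+1}-\gamma_j-1|+o(1),$$
and so $m\le P_\alpha-c\,\Delta(\Gamma)$. The last assertion of the Main Result follows from \eqref{eq:periodic} after a dilation by $n$. \qed

\section{Small \texorpdfstring{$n$}{n} and mixtures of Gaussians}\label{sec:mix}
By Bernstein's theorem, an admissible $g$ has the form $g(x^2)=\int_{(0,\infty)}\phi_\alpha(x)\,d\omega(\alpha)$ with $\omega\ge0$. For $\frac1n\Z$ all Gaussian sums are minimal at $1/(2n)$, so $\mathcal P_g(\frac1n\Z)$ is attained there.

\subsection{Proof of Theorem \ref{thm:universal} for \texorpdfstring{$n\le4$}{n at most 4}}
We use the angles $\varphi_j=2\pi x_j$ of the points. By \eqref{eq:poisson} and \eqref{eq:prod3}, it suffices to find one angle $y$ such that
$$\sum_{j=1}^n\psi\big(\cos(y-\varphi_j)\big)\le\sum_{j=1}^n\psi\Big(\cos\frac{(2j-1)\pi}n\Big)$$
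for all increasing convex $\psi$ on $[-1,1]$. For such $\psi$, and $B\le A$, we have
\begin{equation}\label{eq:major}
\psi(s)+\psi(t)\le\psi(A)+\psi(B)\quad\text{if }s,t\le A\text{ and }s+t\le A+B.
\end{equation}
Note that two points $c\pm a$ give cosines with sum $2\cos a\cos(y-c)$. For $n\le2$ we let $y$ be the midpoint of a longest gap.

For $n=3$ the cosines on the right are $\frac12,\frac12,-1$. Two of the gaps are both at most $2\pi/3$ or both at least $2\pi/3$, and we put their common endpoint at $0$. In the first case $y=\pi$ works term by term. In the second case the other two points are $c\pm a\in[2\pi/3,4\pi/3]$, and $c\ge\pi$ after a reflection. Take $y=\pi/3$. The point $0$ gives the cosine $\frac12$. The other two cosines are at most $\frac12$ and have sum at most $-\frac12$, so \eqref{eq:major} applies.

For $n=4$ the cosines on the right are $A,A,-A,-A$ with $A=1/\sqrt2$. Suppose that two opposite gaps are at most $\pi/2$. The points are then $c\pm a$ and $c'\pm a'$ with $0\le a,a'\le\pi/4$. Take $y$ at distance at least $\pi/2$ from $c$ and $c'$. Each pair gives two cosines which are at most $A$ and have sum at most $0$, so \eqref{eq:major} applies. Otherwise two adjacent gaps exceed $\pi/2$, and we put their common endpoint at $0$. The other three points lie in $[\pi/2,3\pi/2]$ and, after a reflection, two of them lie in $[\pi,3\pi/2]$. Then $y=\pi/4$ works term by term. \qed

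\subsection{Proof of Theorem \ref{thm:universal} for \texorpdfstring{$n\ge5$}{n at least 5}}
A narrow Gaussian will confine the minimum to the two largest gaps, and a wide Gaussian will be above its mean there. Let $h=\pi/n$, let $\eta>0$ be small, and let $\Gamma$ be given by the angles
$$\pm h/2\qquad\text{and}\qquad\pi+(1-\eta)\big((2j+1)h-\pi\big),\quad1\le j\le n-2.$$
By symmetry, $A=\sum_je^{i\varphi_j}$ is real. At $\eta=0$ it equals $2\cos(h/2)-2\cos h$, so $A>0$ for small $\eta$. All gaps are shorter than $2h$, except for $(h/2,\,3h+\eta(\pi-3h))$ and its mirror image. Thus the set $E\subset\T$ of points at distance at least $1/(2n)$ from $\Gamma$ contains only angles $|\varphi|\le2h+\eta\pi$. Since $n\ge5$, this bound is less than $\pi/2$ for small $\eta$. By \eqref{eq:poisson},
$$\sqrt\alpha\,p_\alpha(x)=n+2Ae^{-\pi/\alpha}\cos2\pi x+\mathcal O(ne^{-4\pi/\alpha})\qquad(\alpha\to0).$$
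We can therefore fix $\alpha$ such that $p_\alpha>n/\sqrt\alpha$ on $E$. By compactness, there is $0<\rho<1/(2n)$ such that this holds at all points at distance at least $\rho$ from $\Gamma$. Let
$$g(t)=e^{-\pi\alpha t}+\frac n{\sqrt\alpha}\,e^{-\pi\beta(t-\rho^2)}.$$
Then $\mathcal P_g(\Gamma)\ge n/\sqrt\alpha$ for every $\beta>0$. On the other hand, as $\rho<1/(2n)$,
$$\lim_{\beta\to\infty}\mathcal P_g(\tfrac1n\Z)=\frac n{\sqrt\alpha}\,\theta_{n^2/\alpha}(1/2)<\frac n{\sqrt\alpha}.$$
So $\mathcal P_g(\Gamma)>\mathcal P_g(\frac1n\Z)$ for large $\beta$. \qed

\subsection{Poisson kernels}
For $0<r<1$ let
$$K_r(x)=\frac{1-r^2}{|1-re^{2\pi ix}|^2}=\frac{1-r^2}{(1-r)^2+4r\sin^2\pi x}.$$
The sum $\sum_{j=1}^nK_r(x-j/n)=nK_{r^n}(nx)$ is minimal at the midpoints, where it equals $n(1-r^n)/(1+r^n)$. The point of the next proposition is that one measure serves for all $r$. It comes from a rank one perturbation of the kind studied by Clark \cite{Cla}; compare also \cite{MO}.

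\begin{proposition}\label{pro:poisson}
For any $x_1,\dots,x_n\in\T$ there is a probability measure $\nu$ on $\T$ such that
$$\int\sum_{j=1}^nK_r(y-x_j)\,d\nu(y)\le n\,\frac{1-r^n}{1+r^n}\qquad\text{for all }0<r<1.$$
Unless the points are equispaced, the inequality is strict for every $r$.
\end{proposition}

\begin{proof}
Let $z_j=e^{2\pi ix_j}$, $U=\operatorname{diag}(z_1,\dots,z_n)$ and $u=n^{-1/2}(1,\dots,1)^{\mathsf T}$. The matrix $V=U(I-2uu^*)$ is unitary. Let $\psi_1,\dots,\psi_n$ be an orthonormal basis of eigenvectors, with eigenvalues $e^{2\pi iy_k}$. Put
$$\nu_k=|u^*\psi_k|^2,\qquad b_{jk}=|\psi_k(j)|^2,\qquad\nu=\sum_k\nu_k\delta_{y_k}.$$
Then $\nu$ is a probability measure and $\sum_{j,k}b_{jk}=n$. The eigenvalue equation reads $(z_j-e^{2\pi iy_k})\psi_k(j)=2n^{-1/2}z_j\,u^*\psi_k$. Hence
\begin{equation}\label{eq:nub}
\nu_k=n\,b_{jk}\sin^2\pi(y_k-x_j)\qquad\text{for all }j,k.
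\end{equation}
Since $4r\sin^2(\pi x)K_r(x)=1-r^2-(1-r)^2K_r(x)$, the integral in the proposition equals
\begin{equation}\label{eq:integral}
\frac n{4r}\Big(n(1-r^2)-(1-r)^2\sum_{j,k}b_{jk}K_r(y_k-x_j)\Big).
\end{equation}

For $0\le l\le n$, the matrix $V^l-U^l$ has rank at most $l$. So at least $n-l$ eigenvalues of the unitary matrix $U^{-l}V^l$ equal $1$, and
$$\sum_{j,k}b_{jk}\cos2\pi l(y_k-x_j)=\operatorname{Re}\tr(U^{-l}V^l)\ge n-2l.$$
Consider the trigonometric polynomial
$$T_r(x)=\frac{|1-r^ne^{2\pi inx}|^2}{(1+r^n)^2}K_r(x)=\frac{1-r^2}{(1+r^n)^2}\Big|\sum_{l=0}^{n-1}r^le^{2\pi ilx}\Big|^2=\sum_{l=0}^{n-1}c_l\cos2\pi lx.$$
Its coefficients $c_l$ are positive, and $T_r\le K_r$ with equality exactly where $e^{2\pi inx}=-1$. Therefore
\begin{equation}\label{eq:LP}
\sum_{j,k}b_{jk}K_r(y_k-x_j)\ge\sum_{j,k}b_{jk}T_r(y_k-x_j)\ge\sum_{l=0}^{n-1}c_l(n-2l).
\end{equation}
This bounds \eqref{eq:integral} from above by a number which does not depend on the points.

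To identify this number, take $x_j=j/n$. Then $u,Uu,\dots,U^{n-1}u$ is an orthonormal basis which $U$ permutes cyclically, and $V$ does the same with one change of sign. So $V^n=-I$, and $U^{-l}V^l$ is diagonal in this basis, with $l$ entries $-1$ and $n-l$ entries $1$. Thus the $y_k$ are midpoints and both inequalities in \eqref{eq:LP} are equalities. The bound is therefore $n(1-r^n)/(1+r^n)$.

Suppose finally that equality holds for some points and some $r$. Then $e^{2\pi iny_k}=-z_j^n$ whenever $b_{jk}>0$, and hence $V^n=-U^n$. Choosing $k$ with $\nu_k>0$, we see from \eqref{eq:nub} that all $z_j^n$ are equal. If two of the $z_j$ coincided, $U$ would have an eigenvector orthogonal to $u$. It would be an eigenvector of $V$ with the same eigenvalue, contrary to $V^n=-U^n$. So the points are equispaced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
(i) By Poisson summation, $\sum_{k\in\Z}((x+k)^2+a^2)^{-1}=(\pi/a)K_r(x)$ with $r=e^{-2\pi a}$. We integrate Proposition \ref{pro:poisson} against $(\pi/a)\,d\omega(a)$. This shows that the $\nu$-average of the potential of $\Gamma$ is at most $\mathcal P_g(\frac1n\Z)<\infty$, and strictly smaller unless $\Gamma$ is equispaced.

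(ii) Put $D=|e^{2\pi ix}-1|^2=4\sin^2\pi x$. For $0<s<2$ there is $C_s>0$ with
$$D^{s/2}=C_s\int_0^\infty\frac D{D+t}\,t^{s/2-1}\,dt,\qquad\text{and}\qquad\frac D{D+t}=1-\frac{1-r}{1+r}\,K_r(x),$$
where $r\in(0,1)$ is defined by $t=(1-r)^2/r$. So for a regular polygon, $\sum_j|z-z_j|^s$ is maximal at the midpoints of the arcs. For any other configuration, Proposition \ref{pro:poisson} shows that the $\nu$-average of $\sum_j|e^{2\pi iy}-z_j|^s$ is strictly larger than this maximum.
\end{proof}

\end{document}
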